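\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\def\p{\partial}
\def\n{\nabla}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\varepsilon}

\begin{document}
\title[The K\"ahler condition under a Ricci bound]{Preservation of the K\"ahler condition under an upper Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete Ricci flow starting from a K\"ahler surface stays K\"ahler if its Ricci curvature is bounded from above by $at^{-\gamma}$ for some $\gamma<2$. The bound may also grow quadratically in space. Nothing is assumed about the Weyl tensor, the injectivity radius or the volume of balls at any time, including $t=0$. As a consequence, the Ricci flow from a K\"ahler surface is unique in this class. In every dimension, we prove that the homothetic solution is the only complete Ricci flow with Ricci curvature bounded above that starts from a complete K\"ahler--Einstein metric.
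\end{abstract}
\maketitle

\section{Introduction}

The Ricci flow $\p_tg=-2\Ric$ preserves the K\"ahler condition on compact manifolds by the work of Hamilton \cite{Hamilton}, and along complete solutions of bounded curvature by the work of Shi \cite{Shi}. In \cite{HuangTam}, Huang and Tam showed that the bound $|\Rm|\le a/t$ is enough, and applied this to Yau's uniformization conjecture. Under the same bound, Cook \cite{Cook} proved that product structures are preserved, and Lee \cite{Lee} proved that the flow is unique. Recently Huang and Peng \cite{HuangPeng} showed that every complete flow satisfies this bound for a short time if the initial metric has Ricci curvature bounded below and a positive lower bound on the injectivity radius.

All of these arguments need control of the full curvature tensor, because it appears in the linearized equation. This is also true of Kotschwar's uniqueness theorems, which allow some growth in space \cite{Kotschwar1} or require such control for only one of the two solutions \cite{Kotschwar2}. The velocity of the flow, however, is only the Ricci tensor. This suggests the following:

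\smallskip
{\it Question: Does a complete Ricci flow preserve the K\"ahler condition when the full curvature tensor is not controlled at all?}
\smallskip

For K\"ahler surfaces we show that a one-sided bound on the Ricci tensor suffices. Throughout, manifolds are connected, and a {\it complete Ricci flow} is smooth on $M\times[0,T]$ and complete at each time. We fix $x_0\in M$ and write $d(x,t)$ for the distance from $x_0$ to $x$ with respect to $g(t)$.

\begin{thm}\label{t-main}
Let $(M,J,g_0)$ be a K\"ahler manifold of complex dimension two, and let $g(t)$ be a complete Ricci flow on $M\times[0,T]$ with $g(0)=g_0$. Suppose that
\begin{equation}\label{e-H}
\Ric(g(t))\le \frac{a\,(1+d(x,t))^2}{t^\gamma}\,g(t)
\end{equation}
on $M\times(0,T]$ for some $a>0$ and $0\le\gamma<2$. Then $g(t)$ is K\"ahler with respect to $J$ for all $t\in[0,T]$.
\end{thm}

Thus in complex dimension two the hypothesis $|\Rm|\le a/t$ of \cite[Theorem 1.1]{HuangTam} can be replaced by $\Ric\le a/t$, and the rate $1/t$ can be replaced by any power below $1/t^2$.

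Condition \eqref{e-H} puts no restriction on the growth of the curvature. For example, the Ricci-flat K\"ahler surfaces of \cite{AKL} are static solutions, and their curvature grows as fast as we like if the centers are placed in close pairs. The uniqueness theorems quoted above do not apply to such metrics. Nevertheless we have:

\begin{cor}\label{c-unique}
Let $g_0$ be a complete K\"ahler metric on a complex surface. Any two complete Ricci flows on $M\times[0,T]$ which start from $g_0$ and satisfy \eqref{e-H} are equal.
\end{cor}

Neither flow is assumed to be K\"ahler here. In higher dimensions we obtain a corresponding result for Einstein initial data.

\begin{thm}\label{t-KE}
Let $(M,J,g_0)$ be a complete K\"ahler manifold of any dimension with $\Ric(g_0)=-\lambda g_0$, $\lambda\ge0$. Let $g(t)$ be a complete Ricci flow on $M\times[0,T]$ with $g(0)=g_0$ and $\Ric(g(t))\le a\,g(t)$ for some constant $a$. Then $g(t)=(1+2\lambda t)g_0$.
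\end{thm}

This applies, for instance, to the complete K\"ahler--Einstein metric of any bounded domain of holomorphy \cite{MokYau}, with no regularity of the boundary.

These results do not settle the Question in full. We do not know whether Theorem \ref{t-main} holds with no hypothesis on the flow, or whether it holds for general K\"ahler metrics in complex dimension at least three.

The proof of Theorem \ref{t-main} differs from those in \cite{Shi,HuangTam}, which apply a maximum principle to components of the curvature tensor. We evolve the K\"ahler form by the heat equation in the bundle $\Lambda^+$ of self-dual forms, and we find an identity for its energy density in which the Weyl tensor does not occur (Lemma \ref{l-identity}). The identity combines three known facts:
\begin{itemize}
\item under the Ricci flow, the Levi-Civita connection moves by the Yang--Mills flow;
\item in dimension four, the Yang--Mills flow can be written using only the anti-self-dual half of the curvature, see for example \cite{Waldron};
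\item for $\Lambda^+$, this half is the trace-free Ricci tensor \cite{AHS}.
\end{itemize}
Theorem \ref{t-KE} uses the parallel spin$^c$ spinor of a K\"ahler metric. The use of this spinor to study the stability of K\"ahler--Einstein metrics is due to Dai, Wang and Wei \cite{DWW}.

In Section \ref{s-vanishing} we prove a vanishing lemma for flows satisfying \eqref{e-H}. It is used in Section \ref{s-kahler} to prove Theorem \ref{t-main}. Corollary \ref{c-unique} is proved in Section \ref{s-unique}, and Theorem \ref{t-KE} in Section \ref{s-KE}.

\section{A vanishing lemma}\label{s-vanishing}

In this section $g(t)$ is a complete Ricci flow on $M\times[0,T]$ satisfying \eqref{e-H}, and $M$ has real dimension $m$. We write $R$ for the scalar curvature and $B_t(r)=\{d(\cdot,t)<r\}$. Integrals at time $t$ are taken with the volume form of $g(t)$.

We will use the following theorem of Chen \cite[Corollary 2.3]{Chen}, valid for every complete Ricci flow. If $R\ge-k$ at $t=0$, where $0\le k\le\infty$, then
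\begin{equation}\label{e-Chen}
R\ge-\frac{m}{2t+m/k}.
\end{equation}
In particular, $R\ge-m/(2t)$ always holds.

If the flow is restarted at a time $t_0$, then \eqref{e-H} holds with the same constants, since $t^{-\gamma}\le(t-t_0)^{-\gamma}$. So it is enough to prove each of our statements on a time interval whose length depends only on the constants in its hypotheses. We therefore assume $T\le1$, and then, increasing $\gamma$, that $1\le\gamma<2$. Fix $p$ with $\frac12+\frac\gamma4<p<1$, so that
\begin{equation}\label{e-p}
\frac\gamma2<2p-1<p<1 .
\end{equation}
Put $b=(1-p)/4$. For $r\ge1$ let
$$
\rho(x,t)=d(x,t)+r\,t^{1-p},
$$
so that $d\le\rho\le d+r$.

\begin{lma}\label{l-distance}
The sets $\{d\le r\}\subset M\times[0,T]$ are compact, and $d$ is locally Lipschitz on $M\times[0,T]$. There are $C,T_0>0$, depending only on $m,a,\gamma,p$, such that for all $r\ge1$ and $0<t\le \min\{T,T_0\}$:
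\begin{enumerate}
\item[(i)] $|\Ric|\le Cr^2t^{-\gamma}$ on $B_t(4r)$;
\item[(ii)] $\Vol_{g(t)}B_t(4r)\le\exp(Cr^2t^{-\gamma/2})$;
\item[(iii)] $\p_t\rho\ge2br\,t^{-p}$ on $B_t(4r)$, wherever the derivative exists;
\item[(iv)] $\Delta\rho\le2br\,t^{-p}$ on $B_t(4r)\setminus B_t(1)$, in the barrier sense.
\end{enumerate}
\end{lma}

\begin{proof}
Fix $t_0$. For $t$ near $t_0$ we have $g(t)\ge\frac14g(t_0)$ on the compact closure of $B_{t_0}(2r+1)$, so $\{d(\cdot,t)\le r\}$ lies in this ball. Finitely many such time intervals cover $[0,T]$. Hence all minimizing geodesics from $x_0$ of length at most $r$ lie in one compact set, and the first two assertions follow.

On $B_t(4r)$ the eigenvalues of $\Ric$ are at most $K=25ar^2t^{-\gamma}$. By \eqref{e-Chen} they are at least $-m/(2t)-(m-1)K$. This gives (i), and (ii) follows by volume comparison.

Let $c:[0,\ell]\to M$ be a unit speed minimizing $g(t)$-geodesic from $x_0$ to $x\in B_t(4r)$. If $\p_td(x,t)$ exists, it equals $-\int\Ric(c',c')\,ds$. We argue as in \cite[Lemma 8.3]{Perelman}. Let $\zeta(s)=\min\{1,\sqrt K s,\sqrt K(\ell-s)\}$. The second variation formula gives
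$$
\int\Ric(c',c')\,ds\le(m-1)\int\zeta'^2\,ds+K\int(1-\zeta^2)\,ds\le2m\sqrt K .
$$
Thus $\p_t\rho\ge4br\,t^{-p}-Cr\,t^{-\gamma/2}$. By (i) and Laplacian comparison, $\Delta\rho\le Cr\,t^{-\gamma/2}$ where $1\le d<4r$. Since $p>\gamma/2$, both (iii) and (iv) hold for small $t$.
\end{proof}

The next lemma takes the place of the maximum principle in \cite[Section 2]{HuangTam}. Its proof is a weighted energy argument of the kind used for uniqueness of the heat equation, see \cite{Grigoryan}.

\begin{lma}\label{l-vanishing}
Let $f\ge0$, $q\ge0$ and $0\le u\le1$ be smooth functions on $M\times[0,T]$, and let $Y$ be a smooth time-dependent vector field. Suppose that for some constant $\Lambda\ge1$:
\begin{enumerate}
\item[(a)] $\p_tf\le\dv Y-q+\Lambda|\Ric|f$ and $|Y|^2\le\Lambda qf$;
\item[(b)] $(\p_t-\Delta)u=-2f$ and $|\n u|^2\le4f$;
\item[(c)] $f(\cdot,0)=0$.
\end{enumerate}
Then $f\equiv0$.
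\end{lma}

\begin{proof}
It suffices to show that $f=0$ for $t\le T_1$, where $0<T_1\le T_0$ depends only on $m,a,\gamma,p,\Lambda$. The constants $C$ have the same dependence.

Let $\phi\ge0$ be locally Lipschitz in $(x,t)$, with spatial support in a fixed compact set. By (a),
$$
2\phi|\n\phi||Y|\le\phi^2q+\Lambda|\n\phi|^2f .
$$
Since $\p_t\,dV=-R\,dV$, integration by parts gives, for almost every $t$,
\begin{equation}\label{e-energy}
\frac d{dt}\int\phi^2f\le\int\Big(2\phi\,\p_t\phi+\Lambda|\n\phi|^2+C|\Ric|\phi^2\Big)f .
\end{equation}

{\it Step 1: for each compact $\Omega\subset M$ there is $A>0$ such that, for small $t$,}
\begin{equation}\label{e-local}
\int_\Omega f\le Ae^{-1/(At)} .
\end{equation}
Let $\delta$ be the $g(0)$-distance to $\Omega$. For $k\ge1$ take
$$
\phi=e^{-k\delta}\min\{1,(2-\delta)_+\}.
$$
On the compact set $\{\delta\le2\}\times[0,T]$, the functions $f$, $|\Ric|$ and $|\n\delta|$ are bounded. So by \eqref{e-energy}, $y=\int\phi^2f$ satisfies $y'\le Ak^2y+Ae^{-2k}$ with $A$ independent of $k$. Since $y(0)=0$, we get $y(t)\le Ae^{Ak^2t-2k}$. Taking $k=1/(At)$ gives \eqref{e-local}.

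{\it Step 2: for $r\ge1$ and $0<s\le\min\{T,T_0\}$,}
\begin{equation}\label{e-apriori}
\int_{s/2}^s\int_{\{\rho\le3r\}}f\,dt\le\exp(Cr^2s^{-\gamma/2}).
\end{equation}
Take $\phi=\min\{1,(4-\rho/r)_+\}$. Then $|\n\phi|\le1$, and $\p_t\phi\le0$ by Lemma \ref{l-distance}(iii). By (b) and \eqref{e-Chen},
\begin{align*}
\frac d{dt}\int\phi^2u&\le\int\Big(4\phi|\n\phi|\sqrt f-2\phi^2f+\frac m{2t}\phi^2\Big)\\
&\le-\int\phi^2f+\Big(4+\frac m{2t}\Big)\Vol_{g(t)}B_t(4r).
\end{align*}
Integrate over $[s/2,s]$, and use $0\le u\le1$ and Lemma \ref{l-distance}(ii). This gives \eqref{e-apriori}.

{\it Step 3.} Let $\e=b/\Lambda$, and put
$$
\xi=\e r\,t^{-p}(2r-\rho),\qquad \phi=e^\xi\min\{1,(6-2\rho/r)_+\}.
$$
Then $\phi$ is supported in $\{\rho\le3r\}$, and $\phi\ge1$ on $B_t(r)$. On the support of $\phi$, Lemma \ref{l-distance}(iii) gives
$$
\p_t\phi\le\phi\,\p_t\xi\le\phi\Big(-\frac{p\xi}t-2b\e r^2t^{-2p}\Big).
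$$
Also
$$
|\n\phi|^2\le2\e^2r^2t^{-2p}\phi^2+8e^{2\xi}\mathbf 1_{\{\rho\ge5r/2\}} .
$$
Since $2p>\gamma$, Lemma \ref{l-distance}(i) lets us choose $T_1$ so that the term $C|\Ric|$ in \eqref{e-energy} is at most $b\e r^2t^{-2p}$ on the support of $\phi$ for $t\le T_1$. Set
$$
\eta(t)=\tfrac12b\e r^2t^{1-2p}.
$$
Using $\Lambda\e=b$, we see that the coefficient of $f$ in \eqref{e-energy} is at most
\begin{equation}\label{e-coefficient}
\frac{2\phi^2}t(-p\xi-\eta)+8\Lambda e^{2\xi}\mathbf 1_{\{\rho\ge5r/2\}} .
\end{equation}
The first term is positive only where $\xi<-\eta$, and there it is at most $2t^{-1}|\xi|e^{2\xi}\le t^{-1}e^{-\eta}$. Where $\rho\ge5r/2$ we have $\xi\le-\frac12\e r^2t^{-p}\le-\eta$, by \eqref{e-p}. So \eqref{e-coefficient} is at most $Ct^{-1}e^{-\eta}$, and
\begin{equation}\label{e-weighted}
\frac d{dt}\int\phi^2f\le\frac Ct\,e^{-\eta(t)}\int_{\{\rho\le3r\}}f .
\end{equation}

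For fixed $r$ we have $\phi^2\le\exp(4\e r^2t^{-p})$ with $p<1$, and the supports of $\phi(\cdot,t)$ lie in one compact set. By \eqref{e-local}, $\int\phi^2f\to0$ as $t\to0$.

Now fix $t\le\min\{T,T_1\}$ and let $s_j=2^{-j}t$. Integrating \eqref{e-weighted} over the intervals $[s_j/2,s_j]$ and using \eqref{e-apriori}, we obtain
$$
\int_{B_t(r)}f\le C\sum_{j\ge0}\frac1{s_j}\exp\Big(-\tfrac12b\e r^2s_j^{1-2p}+Cr^2s_j^{-\gamma/2}\Big).
$$
Since $2p-1>\gamma/2$, we can decrease $T_1$, independently of $r$, so that each exponent is at most $-\frac14b\e r^2s_j^{1-2p}$. The series then converges, and it tends to zero as $r\to\infty$. Hence $f(\cdot,t)=0$.
\end{proof}

\section{Preservation of the K\"ahler condition}\label{s-kahler}

Let $g(t)$ be a Ricci flow on an oriented four-manifold. We use Uhlenbeck's time derivative, defined on vector fields by
$$
D_tV=\p_tV-\Ric(V)
$$
and extended to tensors as a derivation commuting with contractions. Then $D_tg=0$. So $D_t$-parallel transport is an orientation preserving isometry, and it preserves the bundle $\Lambda^+$ of $g(t)$-self-dual two-forms. Indices refer to an orthonormal frame $e_i(t)$ with $D_te_i=0$, and repeated indices are summed.

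Write $\Rm(X,V)=[\n_X,\n_V]-\n_{[X,V]}$. Let $F$ be the curvature of the induced connection on $\Lambda^+$, so that
\begin{equation}\label{e-F}
\n_i\n_j\sigma-\n_j\n_i\sigma=F_{ij}\sigma
\end{equation}
for sections $\sigma$ of $\Lambda^+$. Thus $F$ is a two-form with values in $\mathfrak{so}(\Lambda^+)$. Let $F^\pm=\frac12(F\pm*F)$, where $*$ acts on the indices $i,j$.

\begin{lma}\label{l-connection}
There is a universal constant $c$ with $|F^-|\le c|\Ric|$. Moreover, for every time-dependent section $\sigma$ of $\Lambda^+$,
\begin{equation}\label{e-commutator}
D_t\n_i\sigma=\n_iD_t\sigma+\Ric_{ij}\n_j\sigma+2(\n_jF^-_{ji})\sigma .
\end{equation}
\end{lma}

\begin{proof}
In the decomposition $\mathfrak{so}(4)=\Lambda^+\oplus\Lambda^-$ the two summands commute. So a curvature endomorphism acts on $\Lambda^+$ through its $\Lambda^+$ component. Hence $F^-$ is given by the block $\Lambda^-\to\Lambda^+$ of the curvature operator. This block is the trace-free Ricci tensor \cite[Section 1]{AHS}, which proves the first assertion.

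Let $X,V,W$ be vector fields independent of $t$. The variation of the Levi-Civita connection is
$$
\la\p_t(\n_XV),W\ra=-(\n_X\Ric)(V,W)-(\n_V\Ric)(X,W)+(\n_W\Ric)(X,V).
$$
Therefore, by the contracted second Bianchi identity,
\begin{align*}
\la D_t\n_XV-\n_XD_tV,W\ra&=(\n_W\Ric)(X,V)-(\n_V\Ric)(X,W)\\
&=\la(\n_j\Rm)(e_j,X)V,W\ra .
\end{align*}
The commutator $[D_t,\n_X]$ is a derivation of the tensor algebra which commutes with contractions and vanishes on functions. So it acts on $\Lambda^+$ as $(\n_jF)(e_j,X)$. Since $\p_te_i=\Ric_{ij}e_j$, we get
$$
D_t\n_i\sigma=\n_iD_t\sigma+\Ric_{ij}\n_j\sigma+(\n_jF_{ji})\sigma .
$$
Finally, the Bianchi identity $d^\n F=0$ says that $\n_j(*F)_{ji}=0$. Hence $\n_jF_{ji}=2\n_jF^-_{ji}$.
\end{proof}

\begin{lma}\label{l-identity}
Let $\sigma$ be a section of $\Lambda^+$ with $D_t\sigma=\Delta\sigma$, where $\Delta=\n_i\n_i$. Then
\begin{equation}\label{e-identity}
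\begin{split}
\p_t|\n\sigma|^2={}&\dv Y-2|\Delta\sigma|^2-2\sum_{i,j}|F^-_{ij}\sigma|^2\\
&+2\Ric_{ij}\la\n_i\sigma,\n_j\sigma\ra-4\la F^-_{ji}\n_j\sigma,\n_i\sigma\ra,
\end{split}
\end{equation}
where $Y_j=2\la\Delta\sigma,\n_j\sigma\ra+4\la F^-_{ji}\sigma,\n_i\sigma\ra$.
\end{lma}

\begin{proof}
By \eqref{e-commutator},
$$
\p_t|\n\sigma|^2=2\la\n_i\Delta\sigma,\n_i\sigma\ra+2\Ric_{ij}\la\n_i\sigma,\n_j\sigma\ra+4\la(\n_jF^-_{ji})\sigma,\n_i\sigma\ra .
$$
The first term on the right is $2\n_i\la\Delta\sigma,\n_i\sigma\ra-2|\Delta\sigma|^2$. The third is
$$
4\n_j\la F^-_{ji}\sigma,\n_i\sigma\ra-4\la F^-_{ji}\n_j\sigma,\n_i\sigma\ra-4\la F^-_{ji}\sigma,\n_j\n_i\sigma\ra .
$$
Since $F^-_{ji}$ is skew in $i,j$, \eqref{e-F} gives
$$
4\la F^-_{ji}\sigma,\n_j\n_i\sigma\ra=2\la F^-_{ji}\sigma,F^+_{ji}\sigma+F^-_{ji}\sigma\ra .
$$
The $\Lambda^+$-valued two-form $F^+\sigma$ is self-dual and $F^-\sigma$ is anti-self-dual, so they are orthogonal at every point. The right side is therefore $2\sum_{i,j}|F^-_{ij}\sigma|^2$, and \eqref{e-identity} follows.
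\end{proof}

The Weyl tensor enters $F$ only through $F^+$. It is removed by the Bianchi identity in Lemma \ref{l-connection} and by the orthogonality in Lemma \ref{l-identity}. Both steps use dimension four.

\begin{proof}[Proof of Theorem \ref{t-main}]
Orient $M$ by $J$. Let $\omega_0$ be the K\"ahler form of $g_0$. Then $\sigma_0=\omega_0/|\omega_0|$ is a parallel unit section of $\Lambda^+$ at $t=0$.

We first solve
$$
D_t\sigma=\Delta\sigma,\qquad\sigma(0)=\sigma_0,\qquad|\sigma|\le1 .
$$
Identify the bundles $\Lambda^+$ at different times by $D_t$-parallel transport. The equation becomes a linear parabolic system with smooth coefficients on a fixed Euclidean bundle, and its solutions satisfy
\begin{equation}\label{e-norm}
(\p_t-\Delta)|\sigma|^2=-2|\n\sigma|^2 .
\end{equation}
Exhaust $M$ by smooth relatively compact domains $\Omega_k$. Choose $\chi_k\in C_c^\infty(\Omega_k)$ with $0\le\chi_k\le1$ and $\chi_k=1$ on $\Omega_{k-1}$. Solve the system on $\Omega_k\times[0,T]$ with initial value $\chi_k\sigma_0$ and zero boundary values. By \eqref{e-norm} and the maximum principle, these solutions have norm at most $1$. By local parabolic estimates up to the initial time, a subsequence converges smoothly on compact subsets of $M\times[0,T]$. The limit is the required $\sigma$.

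Put
$$
f=|\n\sigma|^2,\qquad u=|\sigma|^2,\qquad q=2|\Delta\sigma|^2+2\sum_{i,j}|F^-_{ij}\sigma|^2,
$$
and let $Y$ be as in Lemma \ref{l-identity}. By the Cauchy--Schwarz inequality, $|Y|^2\le10\,qf$. By Lemma \ref{l-connection}, the second line of \eqref{e-identity} is bounded by a universal multiple of $|\Ric|f$. So condition (a) of Lemma \ref{l-vanishing} holds. Condition (b) follows from \eqref{e-norm} and $|\sigma|\le1$. Condition (c) holds because $g_0$ is K\"ahler. We conclude that $\n\sigma\equiv0$.

It follows that $D_t\sigma=\Delta\sigma=0$. Hence $\sigma(t)$ is a parallel unit section of $\Lambda^+$. It defines a parallel orthogonal complex structure $J(t)$ for $g(t)$, with $J(0)=J$ and $D_tJ(t)=0$. The last equation reads
$$
\p_tJ(t)=\Ric\circ J(t)-J(t)\circ\Ric .
$$
The right side vanishes because $(g(t),J(t))$ is K\"ahler. So $J(t)=J$ for all $t$.
\end{proof}

\section{Uniqueness}\label{s-unique}

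By Theorem \ref{t-main}, uniqueness reduces to a scalar equation. This is the usual approach for K\"ahler--Ricci flows; see \cite{Fan,HuangPeng2} for related results.

\begin{proof}[Proof of Corollary \ref{c-unique}]
We may assume that both flows satisfy \eqref{e-H} with the same $a$ and $\gamma$. Both are K\"ahler with respect to $J$; let $\omega_1(t)$ and $\omega_2(t)$ be their K\"ahler forms. As in Section \ref{s-vanishing}, we may assume $T\le T_0$. Put
$$
v=\log\frac{\omega_1^2}{\omega_2^2},\qquad\varphi=\int_0^tv\,ds .
$$
The flow equations give $\omega_1-\omega_2=2\sqrt{-1}\,\p\bar\p\varphi$. Let $\Delta$ be the Riemannian Laplacian of the second flow. By the arithmetic-geometric mean inequality,
\begin{equation}\label{e-MA}
\Delta\varphi=\tr_{\omega_2}\omega_1-2\ge2(e^{v/2}-1)\ge v+\frac{v^2}4\qquad\text{wherever }v\ge0 .
\end{equation}

Let $\chi$ be smooth and nonincreasing on $[0,4]$, equal to $1$ on $[0,2]$, positive on $[0,4)$, and zero at $4$. Then $G=\chi^{-2}-1$ satisfies $G\ge0$, $G'\ge0$ and $G''\le c(1+G)^2$ for a constant $c$. Let $0<\e<1$ and $r\ge1$. Define $\rho$ using the second flow, and consider
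$$
w=\varphi-t\big(\e+G(\rho/r)\big)\qquad\text{on }\{\rho<4r\}.
$$
The function $\varphi/t$ is bounded on $\{\rho\le4r\}$, because $v$ is bounded on compact sets. So $w\le0$ when $\rho$ is close to $4r$, and $w=0$ at $t=0$.

Suppose $w>0$ somewhere. Then $w$ attains its maximum at a point with $t>0$ and $\rho<4r$. At this point, taking difference quotients backward in time and using Lemma \ref{l-distance}(iii), we get
$$
v\ge\e+G+2b\,t^{1-p}G' .
$$
Note that $d\ge1$ wherever $\rho\ge2r$. So Lemma \ref{l-distance}(iv) and Calabi's barrier argument give, at the same point,
$$
\Delta\varphi\le\frac{c(1+G)^2}{r^2}+2b\,t^{1-p}G' .
$$
Combining these with \eqref{e-MA},
$$
\frac{\e^2(1+G)^2}4\le\frac{v^2}4\le\Delta\varphi-v\le\frac{c(1+G)^2}{r^2}.
$$
This is impossible if $r^2>4c/\e^2$. Hence $\varphi\le\e t$ on $B_t(r)$ for all large $r$. Letting $r\to\infty$ and then $\e\to0$ gives $\varphi\le0$. Interchanging the two flows gives $\varphi\equiv0$, so $\omega_1=\omega_2$.
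\end{proof}

\section{K\"ahler--Einstein metrics in higher dimensions}\label{s-KE}

Let $g(t)$ be as in Theorem \ref{t-KE}, and let $n$ be the complex dimension. It is enough to prove the theorem on a time interval depending only on $n$, $a$ and an upper bound for $\lambda$, since the argument can then be restarted. So we assume $T\le1$. In this section the constants $C$ depend only on these quantities. Put
$$
\kappa=\frac\lambda{1+2\lambda t},\qquad E=\Ric+\kappa g,\qquad S=\tr E=R+2n\kappa .
$$
We have to show that $E\equiv0$. By \eqref{e-Chen}, $S\ge0$. Together with $\Ric\le ag$ this gives $|\Ric|\le C$, so the metrics $g(t)$ are uniformly equivalent. From $(\p_t-\Delta)R=2|\Ric|^2$ and $\kappa'=-2\kappa^2$ we get
\begin{equation}\label{e-S}
(\p_t-\Delta)S=2|E|^2-4\kappa S,\qquad S(\cdot,0)=0 .
\end{equation}

We recall the facts about spinors that we need; see \cite[Appendix D]{LM}. The canonical spin$^c$ structure of $(M,J,g_0)$ has determinant line $K_M^{-1}$. Give this line bundle the connection induced by $g_0$, and keep the connection fixed in time. Its curvature $\Theta$ is a constant imaginary multiple of the K\"ahler form $\omega_0$. At $t=0$ there is a parallel unit spinor $\psi_0$, and for $i\ne j$ the number $\la e_i\cdot e_j\cdot\psi_0,\psi_0\ra$ is a fixed imaginary multiple of $\omega_0(e_i,e_j)$.

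Identify the spinor bundles of the metrics $g(t)$ by lifting $D_t$-parallel transport of frames. This identification is isometric and commutes with Clifford multiplication by $e_i(t)$. The Dirac operator $\mathcal D$ of $g(t)$ satisfies the Lichnerowicz formula
\begin{equation}\label{e-Lich}
\mathcal D^2=\n^*\n+\frac R4+\frac12\sum_{i<j}\Theta(e_i,e_j)\,e_i\cdot e_j\cdot{}
\end{equation}
For a family of metrics with $\p_tg=h$, the Bourguignon--Gauduchon formula (\cite{BG}, \cite[Theorem 5.1]{BGM}) is
\begin{equation}\label{e-BG}
(\p_t\mathcal D)\psi=-\frac12h(e_i)\cdot\n_i\psi+\frac14(\n\tr h-\dv h)\cdot\psi .
\end{equation}
This is stated there for spin structures. It is a local formula, and it is unchanged on twisting by a local square root of $K_M^{-1}$ with its fixed connection.

\begin{lma}\label{l-spinor}
Let $u=\exp(\frac12\int_0^tS\,ds)$ and $\psi=u^{1/2}\psi_0$. Put $P=|\n\psi|^2$ and $W=\int_0^t|E|^2ds$. Then there is a smooth time-dependent vector field $Z$ such that
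\begin{equation}\label{e-P}
P+\frac S4\le\frac12\Delta u+\dv Z+CtW+C\int_0^tP\,ds,
\end{equation}
and
\begin{equation}\label{e-Z}
|Z|\le C\int_0^t|E|\sqrt P\,ds,\qquad|\n u|\le C\sqrt P .
\end{equation}
\end{lma}

\begin{proof}
We have $1\le u=|\psi|^2\le C$, which gives the bound on $\n u$. For $h=-2\Ric$, the last term of \eqref{e-BG} is $-\frac14\n S\cdot\psi$. Since $\p_t\psi=\frac14S\psi$, this cancels the gradient term in $\mathcal D(\p_t\psi)$. We obtain
$$
\p_t(\mathcal D\psi)=E(e_i)\cdot\n_i\psi+\Big(\frac S4-\kappa\Big)\mathcal D\psi .
$$
Since $\mathcal D\psi=0$ at $t=0$, integration in time at each point gives
\begin{equation}\label{e-Dpsi}
|\mathcal D\psi|\le C\int_0^t|E|\sqrt P\,ds,\qquad\text{and hence}\qquad|\mathcal D\psi|^2\le C\int_0^tP\,ds .
\end{equation}
Let $Z_i=\operatorname{Re}\la e_i\cdot\mathcal D\psi,\psi\ra$. Then \eqref{e-Z} holds, and $\dv Z=\operatorname{Re}\la\mathcal D^2\psi,\psi\ra-|\mathcal D\psi|^2$.

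Choose the frame so that $e_{2k}=Je_{2k-1}$ at $t=0$. Applying \eqref{e-Lich} to $\psi$ and pairing with $\psi$, we get
\begin{equation}\label{e-paired}
P+u\Big(\frac R4+\mu\sum_{k=1}^n\omega_0(e_{2k-1}(t),e_{2k}(t))\Big)=\frac12\Delta u+\dv Z+|\mathcal D\psi|^2
\end{equation}
for a real constant $\mu$. At $t=0$ the expression in parentheses vanishes, so $\mu=\lambda/2$.

Now $e_i(t)=(1+2\lambda t)^{-1/2}U(t)e_i(0)$, where $U'=EU$ and $U(0)=I$; here $E$ is regarded as an endomorphism. Thus $|U-I|\le C\int_0^t|E|\,ds\le C\sqrt{tW}$, and
$$
\tr(U-I)=\int_0^t\tr(EU)\,ds\ge\int_0^tS\,ds-CtW\ge-CtW .
$$
It follows that
$$
\mu\sum_{k=1}^n\omega_0(e_{2k-1}(t),e_{2k}(t))\ge\frac\kappa2\Big(n+\tr(U-I)-C|U-I|^2\Big)\ge\frac{n\kappa}2-CtW .
$$
So the expression in parentheses in \eqref{e-paired} is at least $S/4-CtW$. Since $S\ge0$ and $1\le u\le C$, \eqref{e-P} follows from \eqref{e-paired} and \eqref{e-Dpsi}.
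\end{proof}

\begin{proof}[Proof of Theorem \ref{t-KE}]
Let $B_x$ be the $g_0$-ball of radius one about $x$, and let $V_x$ be its $g_0$-volume. For a function $h\ge0$ on $M$ put
$$
N(h)=\sup_{x\in M}\frac1{V_x}\int_{B_x}h\,dV_{g_0}.
$$
By volume comparison and a covering argument, the integral of $h$ over a ball of radius at most $C$ about $x$ is at most $CV_xN(h)$. The ball and the volume form may be those of any of the metrics $g(t)$. Let
$$
y(t)=N(P(t))+N(S(t)).
$$

First we show that $y$ is bounded. Let $\phi$ be a Lipschitz cutoff function independent of $t$, equal to $1$ on $B_x$, supported in the concentric ball of radius two, and with $|\n\phi|\le C$. Multiply \eqref{e-P} by $\phi^2$ and integrate by parts. By \eqref{e-Z}, the bound $|E|\le C$ and the Cauchy--Schwarz inequality,
$$
\int\phi^2P\le\frac12\int\phi^2P+CV_x+C\int_0^t\int\phi^2P\,ds .
$$
Gronwall's lemma gives $N(P)\le C$. Since $S\le C$, the function $y$ is bounded. It is measurable, being a sum of suprema of continuous functions.

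Next we estimate $W$. Choose $1\le L\le C$ so that $B_x$ lies in the $g(t)$-ball of radius $L$ about $x$ for every $t$. Let $\phi=\chi(d_{g(t)}(x,\cdot)/L)$, where now $\chi$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By $|\Ric|\le C$ and Laplacian comparison, $\p_t\phi+\Delta\phi\ge-C$ in the sense of distributions. Since $S\ge0$, \eqref{e-S} gives
$$
\frac d{dt}\int S\phi\ge2\int|E|^2\phi-CV_xN(S(t)).
$$
Integrating in time and taking the supremum over $x$, we get
\begin{equation}\label{e-W}
N(W(t))\le Cy(t)+C\int_0^ty\,ds .
\end{equation}

Finally fix $t$. Since $\Ric(g(t))\ge-C$, by \cite[Theorem 6.33]{CC} there is a cutoff function $0\le\phi\le1$, equal to $1$ on $B_x$ and supported in the $g(t)$-ball of radius $2L$ about $x$, with $|\n\phi|+|\Delta\phi|\le C$. Multiply \eqref{e-P} by $\phi$ and integrate. For the first term on the right we use
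$$
\int\phi\,\Delta u=\int(u-1)\Delta\phi,\qquad0\le u-1\le C\int_0^tS\,ds .
$$
For the second we integrate by parts and use
$$
|Z|\le\delta W+\frac C\delta\int_0^tP\,ds\qquad(0<\delta\le1),
$$
which follows from \eqref{e-Z}. Taking the supremum over $x$ gives
$$
y(t)\le C(t+\delta)N(W(t))+\frac C\delta\int_0^ty\,ds .
$$
Insert \eqref{e-W}, and fix $\delta$ so small that for $t\le\delta$ the resulting coefficient of $y(t)$ on the right is at most $\frac12$. Then $y(t)\le C\int_0^ty\,ds$ for $t\le\delta$, so $y=0$ on this interval. By \eqref{e-W}, $E=0$ there. Hence $\p_tg=2\kappa g$, that is, $g(t)=(1+2\lambda t)g_0$.
\end{proof}

\end{document}
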